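\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\title[An elementary bound for $(A+A)/(A+A)$]{If $(A+A)/(A+A)$ is small then the ratio set is quadratic: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every finite set $A$ of at least two real numbers satisfies
$$\left|\frac{A+A}{A+A}\right| \gg \frac{|A|^{2+\frac13}}{|A:A|^{\frac16}},$$
where $A:A$ is the set of ratios of elements of $A$. This contains a theorem of Roche-Newton \cite{RN} and its later improvement by Lund \cite{Lund}, and removes the logarithmic factor from both. The proof consists of one double count and one application of the Cauchy--Schwarz inequality. It quotes no incidence theorem and uses no probability.
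\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A\subset\mathbb R$, write
$$A+A:=\{a+b:a,b\in A\},\qquad AA:=\{ab:a,b\in A\}$$
for its \textit{sum set} and \textit{product set}. The sum-product problem of Erd\H{o}s and Szemer\'edi \cite{ES} asks how small these two sets can be at the same time. By adding points of $A\times A$ that lie on neighbouring lines through the origin, Solymosi \cite{Sol} showed that one of them has size at least $|A|^{4/3-o(1)}$. Konyagin and Shkredov \cite{KS} passed the exponent $4/3$ by adding points from many nearby lines at once.

The same geometry applies to the set
$$\frac{A+A}{A+A}:=\left\{\frac{a+b}{c+d}:a,b,c,d\in A,\ c+d\neq0\right\}.$$
Balog and Roche-Newton \cite{BRN} proved that it has at least $2|A|^2-1$ elements when $A$ consists of positive numbers. Arithmetic progressions show that the order $|A|^2$ is correct in general. Roche-Newton \cite{RN} showed that more is true when the \textit{ratio set} $A:A:=\{a/b:a,b\in A,\ b\neq0\}$ is small, namely
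\begin{equation}\label{RN}
\left|\frac{A+A}{A+A}\right|\gg\frac{|A|^{2+\frac2{25}}}{|A:A|^{\frac1{25}}\log|A|}.
\end{equation}
Lund \cite{Lund} then found a simpler argument, giving
\begin{equation}\label{Lund}
\left|\frac{A+A}{A+A}\right|\gg\frac{|A|^{2+\frac14}}{|A:A|^{\frac18}\log|A|}.
\end{equation}
His is the simplest earlier proof of \eqref{RN} that we know of. Both proofs begin with dyadic pigeonholing, apply the incidence theorem of Pach and Sharir \cite{PS} after checking its hypotheses by a case analysis, and select representative points with the Lov\'asz Local Lemma. We need none of these steps, and we obtain a stronger bound.

\begin{theorem}\label{thm:main}
If $A\subset\mathbb R$ is finite and $|A|\geq2$, then
\begin{equation}\label{main1}
\left|\frac{A+A}{A+A}\right|\gg\frac{|A|^{2+\frac13}}{|A:A|^{\frac16}}.
\end{equation}
Consequently,
\begin{equation}\label{main2}
\left|\frac{A+A}{A+A}\right|\ll|A|^2\ \Rightarrow\ |A:A|\gg|A|^2.
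\end{equation}
\end{theorem}

The right-hand side of \eqref{main1} equals $|A|^2\left(|A|^2/|A:A|\right)^{1/6}$. Since $|A:A|\leq|A|^2$, we may lower the exponent $1/6$ to $1/8$ or $1/25$, so \eqref{main1} implies both \eqref{Lund} and \eqref{RN}. The implication \eqref{main2} was obtained with the loss of a factor $\log^{25}|A|$ in \cite{RN}, and $\log^8|A|$ in \cite{Lund}.

We write $X\gg Y$, or $Y\ll X$, when $X/Y$ is bounded below by a positive absolute constant. Logarithms are taken to base $2$.

\section{Sketch of the proof}

Suppose that $A$ is positive. If $\la<\mu$ and the points $(x,\la x)$ and $(y,\mu y)$ belong to $A\times A$, then the line from the origin to their sum has slope
\begin{equation}\label{slope}
\frac{\la x+\mu y}{x+y}\in\frac{A+A}{A+A},
\end{equation}
which lies between $\la$ and $\mu$. This is the starting point of \cite{BRN}.

Take $n$ lines through the origin, each carrying $t$ points of $A\times A$. In the spirit of \cite{KS} and \cite{RN}, pair each line with the next $m$ lines. The earlier proofs now fix one point for each line \cite{RN}, or for each pair of lines \cite{Lund}, and work to make every overlap between the resulting sets of slopes small. We instead keep all of the roughly $nmt^2$ sums, and count how often two of them have the same slope.

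One pair of lines produces at most $t^3$ such coincidences with itself. It interacts with at most $2m^2$ other pairs, and we show that it produces $O(t^{8/3})$ coincidences with each of them. The two contributions balance when $m\approx t^{1/6}$, and the Cauchy--Schwarz inequality then gives $\gg nt^{7/6}$ distinct slopes. In the model case, where $n=|A:A|$ and $nt=|A|^2$, this is \eqref{main1}. In general we sum over $t$.

The bound $O(t^{8/3})$ is not new in itself. It follows from the incidence estimate in \cite{Lund}, which is based on that in \cite{RN}. We prove it directly by counting consecutive solutions. This is the ``lucky pairs'' method, used for Cartesian products by Solymosi and Tardos \cite{ST}; see also \cite{BHR,RS}. The only algebraic input is that two M\"obius transformations with different fixed points are different, and this replaces the case analysis of the earlier proofs.

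\section{Preliminary results}

For real numbers $\la<\mu$, define
$$f_{\la,\mu}(u):=\frac{\la+\mu u}{1+u}=\mu-\frac{\mu-\la}{1+u},$$
so that the slope in \eqref{slope} is $f_{\la,\mu}(y/x)$. This is a M\"obius transformation of $\mathbb R\cup\{\infty\}$ which sends $0$ to $\la$ and $\infty$ to $\mu$. On $(0,\infty)$ it is strictly increasing, with values in the interval $(\la,\mu)$.

In both lemmas of this section, $f=f_{\la,\mu}$ and $g=f_{\la',\mu'}$, where $\la<\mu$, $\la'<\mu'$ and $\{\la,\mu\}\neq\{\la',\mu'\}$.

\begin{lemma}\label{lem:two}
For any $\rho,\sigma>1$, at most two pairs $(u,v)$ of positive reals satisfy
$$f(u)=g(v)\quad\text{and}\quad f(\rho u)=g(\sigma v).$$
\end{lemma}

\begin{proof}
Consider the M\"obius transformations
$$F(s):=f(\rho f^{-1}(s)),\qquad G(s):=g(\sigma g^{-1}(s)).$$
Multiplication by $\rho$ fixes only $0$ and $\infty$, so the set of fixed points of $F$ is $\{\la,\mu\}$. Likewise, that of $G$ is $\{\la',\mu'\}$. Hence $F\neq G$. A M\"obius transformation is determined by its values at three points, so $F$ and $G$ agree at no more than two points. For a solution $(u,v)$, the number $s=f(u)=g(v)$ satisfies $F(s)=G(s)$, and it determines $u$ and $v$.
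\end{proof}

\begin{lemma}\label{lem:count}
Let $X,Y,Z,W$ be sets of $t$ positive reals each. Then the equation
\begin{equation}\label{collision}
f(y/x)=g(w/z)
\end{equation}
has at most $4t^{8/3}$ solutions $(x,y,z,w)\in X\times Y\times Z\times W$.
\end{lemma}

\begin{proof}
Write $Y=\{y_1<\dots<y_t\}$ and $W=\{w_1<\dots<w_t\}$. To each of the $t^2$ pairs $(x,z)\in X\times Z$ attach the \textit{chain}
$$\Gamma_{x,z}:=\{(a,b)\in\{1,\dots,t\}^2: f(y_a/x)=g(w_b/z)\}.$$
We must bound $\sum_{x,z}|\Gamma_{x,z}|$. Since $f$ and $g$ are strictly increasing, the points of a chain can be listed so that both coordinates strictly increase. Two consecutive points $(a,b)$ and $(a+c,b+d)$ in this list form a \textit{step} of length $c+d$. Call the step \textit{long} if $c+d>t^{1/3}$, and \textit{short} otherwise.

The steps of one chain have total length less than $2t$, so at most $2t^{2/3}$ of them are long. Thus the chains have at most $2t^{8/3}$ long steps altogether.

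There are at most $t^2\cdot\frac12t^{2/3}$ choices of $(a,b,c,d)$ for a short step. If a given step occurs in $\Gamma_{x,z}$, then $(u,v)=(y_a/x,\,w_b/z)$ solves the system in Lemma \ref{lem:two} with
$$\rho=y_{a+c}/y_a,\qquad\sigma=w_{b+d}/w_b.$$
The step therefore occurs for at most two pairs $(x,z)$. Thus the chains have at most $t^{8/3}$ short steps altogether, counted with multiplicity.

A chain has at most one more point than it has steps, so \eqref{collision} has at most $t^2+2t^{8/3}+t^{8/3}\leq4t^{8/3}$ solutions.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By adjusting the implied constant we may assume that $|A|\geq12$. At least $(|A|-1)/2$ elements of $A$ are non-zero and of the same sign. Discarding the other elements, and changing all signs if necessary, enlarges neither $\frac{A+A}{A+A}$ nor $A:A$. So it suffices to prove \eqref{main1} for a set $A$ of at least six positive reals. Put
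$$Q:=\frac{A+A}{A+A},\qquad A_\la:=\{x\in A:\la x\in A\},$$
and let $n_t$ be the number of $\la\in A:A$ with $|A_\la|\geq t$.

\begin{lemma}\label{lem:rich}
For every integer $t\geq1$,
$$n_t\leq t^{1/6}+18\,|Q|\,t^{-7/6}.$$
\end{lemma}

\begin{proof}
Let $n=n_t$ and $m=\lfloor t^{1/6}\rfloor$. We may assume that $n>m$. Let $\la_1<\dots<\la_n$ be the ratios counted by $n_t$, and take any sets $X_i\subset A_{\la_i}$ with $|X_i|=t$. Abbreviate $f_{\la_i,\la_j}$ to $f_{ij}$, and define
$$I:=\{(i,j):1\leq i\leq n-m,\ i<j\leq i+m\},$$
so that $|I|=(n-m)m$. Let $r(s)$ be the number of ways to write $s=f_{ij}(y/x)$ with $(i,j)\in I$, $x\in X_i$ and $y\in X_j$. By \eqref{slope}, the function $r$ is supported on $Q$, and so
$$\sum_{s\in Q}r(s)=|I|t^2.$$

The sum $\sum_s r(s)^2$ counts the solutions of
$$f_{ij}(y/x)=f_{kl}(w/z)$$
with $(i,j),(k,l)\in I$ and $(x,y,z,w)\in X_i\times X_j\times X_k\times X_l$. Fix $(i,j)$. The choice $(k,l)=(i,j)$ gives at most $t^3$ solutions, as $x,y,z$ determine $w$. Any other choice gives at most $4t^{8/3}$, by Lemma \ref{lem:count}. Moreover, it gives none unless the intervals $(\la_i,\la_j)$ and $(\la_k,\la_l)$ meet. In that case $k<j\leq i+m$ and $i<l\leq k+m$, which leaves at most $2m$ values of $k$, and $m$ values of $l$ for each. Therefore
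$$\sum_{s\in Q}r(s)^2\leq|I|\left(t^3+2m^2\cdot4t^{8/3}\right)\leq9|I|t^3.$$
By the Cauchy--Schwarz inequality,
$$|Q|\geq\frac{(|I|t^2)^2}{9|I|t^3}=\frac{(n-m)mt}{9}.$$
The lemma follows, because $\frac12t^{1/6}\leq m\leq t^{1/6}$.
\end{proof}

It remains to sum over $t$. Each point of $A\times A$ lies on exactly one line through the origin, so
$$|A|^2=\sum_{\la\in A:A}|A_\la|=\sum_{t=1}^{|A|}n_t.$$
Set $\tau=\frac{|A|^2}{2|A:A|}$. We use the bound $n_t\leq|A:A|$ for $t\leq\tau$, and Lemma \ref{lem:rich} for $t>\tau$. If $t_0$ is the least integer exceeding $\tau$, comparison with an integral gives
$$\sum_{t>\tau}t^{-7/6}\leq t_0^{-7/6}+6t_0^{-1/6}\leq7\tau^{-1/6}.$$
Hence
$$|A|^2\leq\frac{|A|^2}{2}+|A|^{7/6}+126\,|Q|\,\tau^{-1/6}.$$
Since $|A|\geq6$, we have $|A|^{7/6}\leq|A|^2/4$, and we conclude that
$$|Q|\geq\frac{|A|^2\tau^{1/6}}{504}\gg\frac{|A|^{2+\frac13}}{|A:A|^{\frac16}}.$$
This proves \eqref{main1}. In particular, if $|Q|\leq K|A|^2$ then $|A:A|\gg K^{-6}|A|^2$, which is \eqref{main2}. \qed

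\end{document}
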